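\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{mechanism}{Mechanism}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\optbench}{\OPT_{\mathsf{Bench}}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\es}{\emptyset}
\newcommand{\sse}{\subseteq}
\setlist{topsep=0.5ex,itemsep=0.2ex}

\title{Multidimensional Budget-Feasible Mechanisms without Random Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In {\em multidimensional budget-feasible mechanism design}, a buyer with a fixed budget buys
from players who each own several items and have private costs for bundles of them. Neogi,
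Pashkovich and Swamy proved that, for XOS valuations and arbitrary costs, a constant fraction
of their benchmark $\optbench$ can be procured truthfully. They obtain ratio $145$ with a
universally budget-feasible mechanism, and ratio $64$ with a mechanism that is budget-feasible
in expectation and runs in polynomial time with demand queries.

We give a simpler proof, which improves both ratios to $12$. The universal mechanism tosses
one coin. It either posts the VCG prices for the {\em logarithm} of the valuation, capped at
half the budget, or offers the whole budget to a single player. It does not sample players or
estimate a target value, and its analysis needs no partitioning or pruning lemma. Together with
a known smoothing idea, the same proof gives ratio $24$ for monotone subadditive valuations,
in place of their $O(\log k)$ for $k$ players.
\end{abstract}

\section{Introduction}

In {\em budget-feasible mechanism design}~\cite{Singer10}, a buyer has a budget $B>0$ and a
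public valuation $v:2^U\to\R_+$, with $v(\es)=0$, on a finite set $U$ of items. In the
{\em multidimensional} model of Neogi, Pashkovich and Swamy~\cite{NPS25}, the items are split
into public sets $G_1,\dots,G_k$, one per player. Player $i$ has a private cost function
$c_i:2^{G_i}\to\R_+$ with $c_i(\es)=0$, and $c(S):=\sum_i c_i(S\cap G_i)$. The buyer wants a
valuable set, and must use a truthful, individually rational mechanism that pays at most $B$
in total.

No such mechanism approximates $\OPT:=\max\{v(S):c(S)\le B\}$ within a constant factor, because
one player may be a monopolist~\cite{ChanC14,NPS25}. For this reason, \cite{NPS25} measures
mechanisms against
\[
\optbench:=\max_{S\sse U}\Bigl\{\min_{i\in[k]}v(S-G_i):\ c(S)\le B\Bigr\}.
\]
Its main theorem is that this benchmark can be approximated within a constant factor for XOS
valuations and arbitrary costs. The theorem has a universal form~\cite[Theorem~5.6]{NPS25} and
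a polynomial-time form that holds in expectation~\cite[Theorem~4.7]{NPS25}.

\subsection{Our contributions and results}

We give a short, self-contained proof of both forms. Let
$\OPT_{-i}:=\max\{v(S):S\sse U-G_i,\ c(S)\le B\}$ be the optimum without player $i$. If
$c(S)\le B$, then $v(S-G_i)\le\OPT_{-i}$ for every $i$. Hence
$\optbench\le\min_i\OPT_{-i}$, and we work with the larger quantity throughout.

\begin{theorem}[Theorems~\ref{thm:uni} and~\ref{thm:exp}]\label{thm:main}
For XOS valuations and arbitrary costs, expected value at least
$\frac1{12}\min_i\OPT_{-i}\ge\frac1{12}\optbench$ is obtained by
\begin{enumerate}[(a)]
\item a universally budget-feasible mechanism, and also by
\item a budget-feasible-in-expectation mechanism that takes polynomial time given a demand
oracle.
\end{enumerate}
\end{theorem}

As in~\cite{NPS25}, the valuation need not be monotone, and a single item may cost more than
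$B$; that is, we do not assume ``no-overbidding''. Table~\ref{tab} compares the guarantees and
includes our extension to subadditive valuations. We do not revisit the lower bounds
of~\cite{NPS25}, or its polynomial-time universal mechanisms for special classes of costs and
valuations.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|l|c|c}\hline
Valuations & Mechanism type & Ratio in \cite{NPS25} & Ratio here\\ \hline
XOS & Universal & $145$ & $12$ (Theorem~\ref{thm:uni})\\
XOS & In expectation, polytime with demand oracle & $64$ & $12$ (Theorem~\ref{thm:exp})\\
Monotone subadditive & Universal & $O(\log k)$ & $24$ (Theorem~\ref{thm:sub})\\ \hline
\end{tabular}
\caption{Ratios relative to $\optbench$ for arbitrary costs. The first and last rows make no
claim about running time.}\label{tab}
\end{table}

\subsection{Technical overview}

The universal mechanism of~\cite{NPS25} runs VCG on $v(S)-\kappa\, c(S)$, over sets whose value
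is below a target. The rate $\kappa$ and the target must match the unknown optimum, and most of
the proof goes into arranging this. A random-partitioning lemma shows that half of the players
give a usable estimate. A pruning lemma finds a cheap set of about the target value in the
other half. The analysis then conditions on three events and charges two additive losses to an
auxiliary mechanism. We keep a version of the auxiliary mechanism, and replace all the other
steps by two observations.

\begin{enumerate}[label={\bf(\Alph*)},leftmargin=*]
\item {\bf A logarithm needs no estimate.} The maximizer of $\log_4v(S)-c(S)/B$ does not depend
on the scale of $v$, and its value is at least $\OPT/4$. Call the fraction of this value that is
lost by deleting player $i$ her {\em share} $s_i$. For XOS valuations the shares sum to at most
$1$. If $s_i\le\frac12$, then her VCG payment is at most $s_iB$.

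\item {\bf A price cap handles a larger share.} Discarding a player with a large share would
invite her to hide some of her items. Instead we view VCG as a price list for her bundles, and
cut every price down to at most $B/2$. Her list still depends only on the other reports, so
truthfulness is kept. Players with $s_i\le\frac12$ make the same choice as before, and a player
with $s_i>\frac12$ is paid at most $B/2<s_iB$. So the budget is always met.
\end{enumerate}

The cap can change the allocation only if some player can supply value $\OPT/8$ alone, within
the budget. In that case it suffices to buy from one player.

\subsection{Related work}

Singer~\cite{Singer10} introduced the model with one item per player. For XOS valuations in
that model, Bei, Chen, Gravin and Lu~\cite{BeiCGL12} obtained a constant ratio by random
sampling, and~\cite{NPS24} simplified and improved their mechanism. The only earlier proof of
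the multidimensional theorem that we know is the one in~\cite{NPS25}. We take several things
from it: bounding VCG payments by marginal values and summing these using XOS, the use of
lotteries and linear programming in part (b), and the mechanism \textsc{2ndOpt}. Our
Mechanism~\ref{m:solo} is \textsc{2ndOpt} with a reserve added. Comparing one player with the
optimum of the others, as this reserve does, appears in Chen, Gravin and Lu~\cite{ChenGL11}.

Observation (A) adapts an idea of Anagnostides et al. In~\cite{Comp26}, for one item per
player, they pay each player $B$ times her relative marginal contribution, and show that
$v(S)\prod_{i\in S}(1-c_i/B)$ is a potential for the resulting game. The logarithm of this
potential is a close relative of our objective. Their sequel~\cite{Sub26} turns the potential
approach into truthful mechanisms with improved ratios in Singer's model. It treats a
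subadditive valuation by approximating it within a factor $2$ by a self-bounding one, and
Section~\ref{sec:sub} applies that idea to players in place of items.\footnote{We could consult
only excerpts of~\cite{Sub26}, and describe its techniques partly from memory. No proof below
relies on that paper.} We claim neither idea as new. For players with several items,
\cite{Comp26} proves logarithmic bounds on the price of anarchy relative to $\OPT$. What we add
is observation (B) and its analogue for lotteries, which make the potential usable by a
truthful mechanism when the value a player can supply is itself private.

\section{Preliminaries}\label{sec:prelim}

We scale costs and payments so that $B=1$. For $S\sse U$, write $S_i:=S\cap G_i$ and
$S_{-i}:=S-G_i$. Let $\opt_i:=\max\{v(T):T\sse G_i,\ c_i(T)\le1\}$. Mechanisms compute all such
quantities from the reported costs. Note that $\OPT_{-i}$ does not depend on $c_i$.

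\paragraph{Valuation functions.}
A valuation is {\em subadditive} if $v(S\cup T)\le v(S)+v(T)$ for all $S,T$. It is {\em XOS} if
$v(S)=\max_a a(S)$, where $a$ ranges over a finite family of additive functions, possibly with
negative coefficients. We use XOS only through the following inequalities, valid for all $S$:
\begin{equation}\label{eq:xos}
v(S)-v(S_{-i})\le v(S_i)\ \text{ for all }i,
\qquad\quad
\sum_{i}\bigl(v(S)-v(S_{-i})\bigr)\le v(S).
\end{equation}
To see them, let $a$ attain the maximum at $S$. Then $v(S)-v(S_{-i})\le a(S_i)\le v(S_i)$, and
$\sum_ia(S_i)=v(S)$.

\paragraph{Oracles.}
Only Section~\ref{sec:exp} concerns computation, and it uses the oracle model
of~\cite{NPS25}. We can evaluate $v$ and $c$. Given $\kappa\ge0$ and a union $A$ of sets $G_i$,
a {\em demand oracle} returns a set $S\sse A$ maximizing $v(S)-\kappa\,c(S)$. Values and costs
are then rational, and polynomial time means polynomial in $|U|$, $k$ and their bit length.

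\paragraph{Mechanism design.}
A mechanism maps reported costs to a procured set and payments. A player's utility is her
payment minus her true cost. A deterministic mechanism is {\em budget-feasible} if:
\begin{itemize}
\item it is {\em truthful}: a true report maximizes a player's utility, whatever the others
report;
\item it is {\em individually rational} (IR): a true report gives nonnegative utility;
\item it makes {\em no positive transfers} (NPT): a player who supplies nothing is paid nothing;
\item the payments always total at most the budget.
\end{itemize}
A {\em universally budget-feasible} mechanism is a fixed distribution over such mechanisms. A
mechanism is {\em budget-feasible in expectation} if true reports maximize expected utility,
the expected total payment is within the budget, and IR and NPT hold with probability $1$.

We describe mechanisms by {\em menus}, as in the taxation principle~\cite{Hammond79}. A menu
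for player $i$ is a list of bundles $T\sse G_i$ with prices. It contains $\es$ at price $0$, and
it does not depend on her own report. She is assigned an entry that maximizes price minus
reported cost, and is paid its price. Every such mechanism is truthful and satisfies IR and
NPT, since every report gets her an entry of the same menu and a true report gets her a best
one. This holds for any tie-breaking rule, even one that looks at all the reports. So only the
total payment needs checking.

\section{XOS valuations}\label{sec:xos}

In this section, $v$ is any valuation satisfying~\eqref{eq:xos}.

\subsection{Properties of the logarithmic objective}

Let $\psi(y):=\log_4y$, with $\psi(0)=-\infty$, and define
\[
\Phi(S):=\psi(v(S))-c(S).
\]
We use only that $\psi$ is concave and strictly increasing, and that
$\psi(2y)=\psi(y)+\frac12$. The quantity bounded in part (c) below is the VCG
payment~\cite{Vickrey61,Clarke71,Groves73} for the objective $\Phi$.

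\begin{lemma}\label{lem:share}
Let $\F\sse2^U$ contain every set of cost at most $1$, and be closed under the maps
$S\mapsto S_{-i}$. Let $S^*$ maximize $\Phi$ over $\F$, and suppose that $\Phi(S^*)$ is finite.
Define the shares $s_i:=1-v(S^*_{-i})/v(S^*)$. Then:
\begin{enumerate}[(a)]
\item $v(S^*)\ge\OPT/4$;
\item $s_i\ge0$ for all $i$, and $\sum_is_i\le1$;
\item if $s_i\le\frac12$, then
$\Phi(S^*)+c_i(S^*_i)-\max\{\Phi(R):R\in\F,\ R_i=\es\}\le s_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), we have $\psi(v(S^*))\ge\Phi(S^*)\ge\psi(\OPT)-1=\psi(\OPT/4)$.

For (b), the set $S^*_{-i}$ lies in $\F$ and costs no more than $S^*$, so it cannot have larger
value. Thus $s_i\ge0$. The bound on the sum is~\eqref{eq:xos}.

For (c), taking $R=S^*_{-i}$ bounds the left side by $\psi(y)-\psi((1-s_i)y)$, where
$y=v(S^*)$. The function $s\mapsto\psi(y)-\psi((1-s)y)$ is convex, and it equals $s$ at $s=0$
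and at $s=\frac12$. So it is at most $s$ in between.
\end{proof}

\subsection{Universally budget-feasible mechanism}

We combine two deterministic menu mechanisms.

\begin{mechanism}[\textsc{Joint}]\label{m:joint}
Let $\F:=\{S\sse U:c_j(S_j)\le1\text{ for all }j\}$, and fix a maximizer $S^*$ of $\Phi$ over
$\F$. If $\OPT_{-i}=0$, offer player $i$ only $\es$. Otherwise offer her each $T\sse G_i$ at
price
\[
P_i(T):=\min\bigl\{\tfrac12,\ w_i(T)-w_i(\es)\bigr\},
\quad\text{where}\quad
w_i(T):=\max_{R\in\F:\,R_i=\es}\bigl(\psi(v(R\cup T))-c(R)\bigr).
\]
Omit bundles of price $-\infty$. Break ties in favor of $S^*_i$.
\end{mechanism}

\begin{mechanism}[\textsc{Solo}]\label{m:solo}
Besides $\es$, offer player $i$ price $1$ for each nonempty $T\sse G_i$ such that
\[
v(T)\ge\OPT_{-i}/8
\qquad\text{and}\qquad
(v(T),i)>(\opt_j,j)\ \text{ for all }j\ne i,
\]
where pairs are compared lexicographically. Break ties against $\es$.
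\end{mechanism}

In both mechanisms, the menu of player $i$ does not depend on $c_i$. In the first,
$\OPT_{-i}>0$ ensures that $w_i(\es)$ is finite, so that $P_i(\es)=0$.

\begin{theorem}\label{thm:uni}
Running \textsc{Joint} with probability $\frac13$ and \textsc{Solo} with probability $\frac23$
is universally budget-feasible, and yields expected value at least $\frac1{12}\min_i\OPT_{-i}$.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:joint} and~\ref{lem:solo} below show that both mechanisms are budget-feasible.
For the value, we may assume that $\min_i\OPT_{-i}>0$. By the same lemmas, either
\textsc{Joint} obtains at least $\OPT/4$, or \textsc{Solo} obtains at least
$\min_i\OPT_{-i}/8$. Finally, $\OPT\ge\min_i\OPT_{-i}$ and
$\frac13\cdot\frac14=\frac23\cdot\frac18=\frac1{12}$.
\end{proof}

\begin{lemma}\label{lem:joint}
\textsc{Joint} is budget-feasible. If $\min_i\OPT_{-i}>0$ and $\max_i\opt_i<\OPT/8$, it obtains
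value at least $\OPT/4$.
\end{lemma}

\begin{proof}
If $\OPT=0$, nobody is paid. Otherwise Lemma~\ref{lem:share} applies, and for the budget it
suffices to show that each player $i$ is paid at most $s_i$. This is clear if $\OPT_{-i}=0$. It
is also clear if $s_i>\frac12$, since no price exceeds $\frac12$.

In the remaining case, we show that she is assigned $S^*_i$, at a price of at most $s_i$. A
bundle of cost above $1$ is worse for her than $\es$. If $c_i(T)\le1$, then $w_i(T)-c_i(T)$ is
the maximum of $\Phi(S)$ over the sets $S\in\F$ with $S_i=T$. Hence
\[
P_i(T)-c_i(T)\ \le\ w_i(T)-c_i(T)-w_i(\es)\ \le\ \Phi(S^*)-w_i(\es).
\]
For $T=S^*_i$ the second inequality is tight. Lemma~\ref{lem:share}(c) then gives
$w_i(S^*_i)-w_i(\es)\le s_i\le\frac12$, so the first is tight as well. Thus $S^*_i$ is a best
entry of her menu, she is assigned it, and $P_i(S^*_i)\le s_i$.

Under the hypotheses of the second statement, \eqref{eq:xos} and Lemma~\ref{lem:share}(a) give
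$s_i\le v(S^*_i)/v(S^*)\le4\,\opt_i/\OPT<\frac12$ for all $i$. So every player is in the
remaining case, and the output is $S^*$, which has value at least $\OPT/4$.
\end{proof}

\begin{lemma}\label{lem:solo}
\textsc{Solo} is budget-feasible. If $\max_i\opt_i\ge\OPT/8>0$, it obtains value at least
$\min_i\OPT_{-i}/8$.
\end{lemma}

\begin{proof}
Let $h$ be the player with the largest pair $(\opt_h,h)$. A nonempty bundle $T$ on the menu of
a player $i\ne h$ satisfies $(v(T),i)>(\opt_h,h)>(\opt_i,i)$. So $v(T)>\opt_i$, which means
that $c_i(T)>1$. Hence only $h$ can supply anything, and the total payment is at most $1$.

If $\opt_h\ge\OPT/8>0$, then a bundle attaining $\opt_h$ is on the menu of $h$ and gives her
nonnegative utility. So she is assigned a nonempty bundle, and every nonempty bundle on her
menu has value at least $\OPT_{-h}/8$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}(a).

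\subsection{Budget-feasible-in-expectation mechanism using a demand oracle}\label{sec:exp}

To get polynomial running time, we maximize $\Phi$ over lotteries. We also cap the value
rather than the price, so that each demand query scales all the costs by the same factor.

A {\em lottery on $A$} is a distribution $x$ over subsets of $A$; by default $A=U$. Let $v(x)$,
$c(x)$ and $c_i(x)$ denote the expected value and costs. Let $x_i$ and $x_{-i}$ be the
distributions of $S_i$ and $S_{-i}$ for $S\sim x$. To keep all numbers rational, we now let
$\psi$ be the piecewise-linear interpolation of $\log_4$ at the points $2^j$, $j\in\mathbb Z$.
It is still concave and strictly increasing, with $\psi(2y)=\psi(y)+\frac12$. Put
$\Phi(x):=\psi(v(x))-c(x)$. By linearity, \eqref{eq:xos} holds for lotteries. So
Lemma~\ref{lem:share} holds, with the same proof, when $\F$ is the family of all lotteries.

We need one more fact. Let $X=\{x\text{ on }A:v(x)\le u\}$, where $u\le\infty$, and suppose
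that $L:=\max\{v(x):x\in X,\ c(x)\le1\}$ is positive. Then $\Phi$ has a finite maximum on the
compact set $X$, and
\begin{equation}\label{eq:half}
\text{every maximizer $x$ of $\Phi$ over $X$ satisfies}\quad c(x)\le1
\quad\text{and}\quad L/4\le v(x)\le L.
\end{equation}
Indeed, mixing $x$ equally with $\es$ stays in $X$ and changes $\Phi$ by $(c(x)-1)/2$. So
$c(x)\le1$, and hence $v(x)\le L$. The lower bound follows from
$\psi(v(x))\ge\Phi(x)\ge\psi(L)-1$.

\begin{mechanism}[\textsc{Lottery}]\label{m:lot}
Let $L_i:=\max\{v(x):x\text{ on }U-G_i,\ c(x)\le1\}$, so that $L_i\ge\OPT_{-i}$. Call $i$
{\em active} if $L_i>0$. Inactive players supply nothing and are paid nothing; if all are
inactive, stop. Let $x^*$ maximize $\Phi$ over all lotteries. For each active $i$, let $w_i$ be
the maximum of $\Phi$ over lotteries on $U-G_i$. Let $x^{(i)}$ maximize $\Phi(x)$ subject to
$v(x)\le4L_i$, taking $x^{(i)}=x^*$ whenever $v(x^*)\le4L_i$. Run one of the following branches.
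\begin{enumerate}[1.]
\item (Probability $\frac13$.) Draw one set from each distinct lottery among the $x^{(i)}$.
Each active $i$ supplies her part of the set drawn from $x^{(i)}$, for expected payment
$p_i:=\Phi(x^{(i)})+c_i(x^{(i)})-w_i$.
\item (Probability $\frac16$.) Each active $i$ who has a lottery $z$ on $G_i$ with
$v(z)\ge3L_i$ and $c_i(z)\le1$ supplies a set drawn from a cheapest such lottery, for expected
payment $1$.
\item (Probability $\frac12$.) Buy nothing.
\end{enumerate}
A player who supplies $T\sim z$ for expected payment $p$ is paid $0$ if $T=\es$, and
$c_i(T)+\frac{p-c_i(z)}{\Pr_{T'\sim z}[T'\ne\es]}$ otherwise.
\end{mechanism}

\begin{theorem}\label{thm:exp}
\textsc{Lottery} is budget-feasible in expectation, takes polynomial time given a demand
oracle, and yields expected value at least $\frac1{12}\min_i\OPT_{-i}$.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:expbf} and~\ref{lem:time} below give the first two claims. For the value, we
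may assume that all players are active. If $v(x^*)\le4L_i$ for all $i$, then branch~1 returns a
set drawn from $x^*$, and contributes at least $\frac13\cdot\OPT/4$. Otherwise $v(x^*)>4L_i$
for some $i$. By~\eqref{eq:half}, both $x^*_i$ and $x^*_{-i}$ cost at most $1$.
So~\eqref{eq:xos} gives $v(x^*_i)\ge v(x^*)-v(x^*_{-i})>3L_i$. Thus $i$ supplies in branch~2,
and by Lemma~\ref{lem:expbf} nobody else does. This branch contributes at least
$\frac16\cdot3L_i\ge\OPT_{-i}/2$.
\end{proof}

\begin{lemma}\label{lem:expbf}
\textsc{Lottery} is budget-feasible in expectation, and at most one player supplies in
branch~2.
\end{lemma}

\begin{proof}
Each branch assigns an active player $i$ a best entry from a menu of lotteries that does not
depend on $c_i$. In branch~2, the menu offers price $1$ for each lottery on $G_i$ of value at
least $3L_i$, and price $0$ for $\es$. In branch~1, for each $x$ with $0<v(x)\le4L_i$, it offers
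$x_i$ at price $\psi(v(x))-c(x_{-i})-w_i$, which gives her utility $\Phi(x)-w_i$. A lottery
attaining $w_i$ has value at most $L_i$ by~\eqref{eq:half}, so this menu contains $\es$ at
price $0$. By the definition of $w_i$, it does not offer $\es$ at any higher price.

Therefore the assigned entry $(z,p)$ has $p\ge c_i(z)$, and $p=0$ if $z$ is surely empty. So the
realized payment has mean $p$ under any report, and IR and NPT hold with probability $1$.
Truthfulness in expectation follows as in Section~\ref{sec:prelim}.

For the budget, let $s_i$ be the shares of $x^*$, and consider an active $i$ in branch~1. We
have $w_i\ge\psi(L_i)-1$, so $p_i\le\psi(4L_i)-w_i\le2$. If $s_i\le\frac12$, then
$v(x^*)\le2v(x^*_{-i})\le2L_i$, because $c(x^*)\le1$. In that case $x^{(i)}=x^*$, and
Lemma~\ref{lem:share}(c) gives $p_i\le s_i$. If some share exceeds $\frac12$, the others sum to
less than $\frac12$. So in all cases $\sum_ip_i\le\frac52$.

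If two players $i,j$ supplied in branch~2, we would have $L_j\ge3L_i\ge9L_j>0$, which is
impossible. Hence the expected total payment is at most $\frac13\cdot\frac52+\frac16=1$.
\end{proof}

\begin{lemma}\label{lem:time}
Given a demand oracle, the lotteries and payments of \textsc{Lottery} can be computed in
polynomial time.
\end{lemma}

\begin{proof}
Consider linear programs of the form
\[
\max\ \alpha\,v(x)-\beta\,c(x)\quad\text{s.t.}\quad
\ell\le v(x)\le u,\quad c(x)\le1,\quad x\text{ a lottery on }A,
\]
where $\alpha,\beta\ge0$, the set $A$ is $U$, $U-G_i$ or $G_i$, and the bounds on $v(x)$ are
optional. The numbers $L_i$ and the lotteries of branch~2 are given by such programs. To
maximize $\Phi$ over a family $X$ as in~\eqref{eq:half}, first compute $L$ with one such
program. Then solve one more for each of the at most three linear pieces of $\psi$ on
$[L/4,L]$, and keep the best solution.

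The dual of each program has at most four variables. Apart from sign constraints, it requires
$\gamma\ge\alpha'v(S)-\beta'c(S)$ for all $S\sse A$. Here $\gamma,\alpha',\beta'$ are affine in
the dual variables, and $\beta'\ge0$. The right side is maximized by $S=\es$ if $\alpha'\le0$,
and by the answer to a demand query with $\kappa=\beta'/\alpha'$ otherwise. So the dual has a
polynomial-time separation oracle. Given such an oracle, the ellipsoid method finds an optimal
primal solution of polynomial support, or detects infeasibility, in polynomial
time~\cite[Chapter~6]{GLS88}.
\end{proof}

\section{Subadditive valuations}\label{sec:sub}

Since Theorem~\ref{thm:uni} uses only~\eqref{eq:xos}, it extends to any valuation that is close
to one satisfying~\eqref{eq:xos}. Lemma~\ref{lem:smooth} provides such an approximation, by
applying the smoothing idea of~\cite{Sub26} to players.

\begin{theorem}\label{thm:sub}
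For monotone subadditive valuations and arbitrary costs, there is a universally budget-feasible
mechanism with expected value at least $\frac1{24}\min_i\OPT_{-i}\ge\frac1{24}\optbench$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:uni} to the valuation $\hat v$ of Lemma~\ref{lem:smooth}. Passing from
$v$ to $\hat v$ at most halves each $\OPT_{-i}$, and the output is worth at least as much under
$v$ as under $\hat v$.
\end{proof}

\begin{lemma}\label{lem:smooth}
For every monotone subadditive $v$, there is a valuation $\hat v$ satisfying~\eqref{eq:xos}
with $v/2\le\hat v\le v$.
\end{lemma}

\begin{proof}
Let $U^t$ be the random union of the sets $G_i$ that includes each one independently with
probability $t$. Put $F_S(t):=\mathbb E[v(S\cap U^t)]$ and $\hat v(S):=\int_0^1F_S(t)\,dt$.
Monotonicity gives $\hat v\le v$. The complement of $U^t$ is distributed as $U^{1-t}$, so
subadditivity gives $F_S(t)+F_S(1-t)\ge v(S)$, and hence $\hat v\ge v/2$. As an average of
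subadditive functions, $\hat v$ is subadditive, which gives the first inequality
in~\eqref{eq:xos}.

For the second, write $F_S(t)=M(t,\dots,t)$, where $M(t_1,\dots,t_k)$ is the same expectation
with $G_i$ included with probability $t_i$. Since $M$ is multilinear,
$F_S(t)-F_{S_{-i}}(t)=t\,\partial_iM(t,\dots,t)$. Summing over $i$ and integrating by parts,
\[
\sum_i\bigl(\hat v(S)-\hat v(S_{-i})\bigr)=\int_0^1tF_S'(t)\,dt=v(S)-\hat v(S)\le\hat v(S).
\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Comp26}
I.~Anagnostides, K.~Bhawalkar, C.~Liaw, A.~Mehta, R.~Paes Leme, Y.~Teng, G.~Velegkas, and
W.~Zheng. Compensation design. arXiv:2607.14438, 2026.

\bibitem{Sub26}
I.~Anagnostides, K.~Bhawalkar, C.~Liaw, A.~Mehta, G.~Velegkas, and W.~Zheng. From compensation
design to budget-feasible mechanisms: A constant approximation for subadditive valuations.
arXiv:2608.04337, 2026.

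\bibitem{BeiCGL12}
X.~Bei, N.~Chen, N.~Gravin, and P.~Lu. Budget feasible mechanism design: From prior-free to
Bayesian. In {\em Proc.\ STOC}, 2012.

\bibitem{ChanC14}
H.~Chan and J.~Chen. Truthful multi-unit procurements with budgets. In {\em Proc.\ WINE}, 2014.
arXiv:1409.7595.

\bibitem{ChenGL11}
N.~Chen, N.~Gravin, and P.~Lu. On the approximability of budget feasible mechanisms. In
{\em Proc.\ SODA}, 2011.

\bibitem{Clarke71}
E.~H. Clarke. Multipart pricing of public goods. {\em Public Choice}, 11:17--33, 1971.

\bibitem{GLS88}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. {\em Geometric Algorithms and Combinatorial
Optimization}. Springer, 1988.

\bibitem{Groves73}
T.~Groves. Incentives in teams. {\em Econometrica}, 41:617--631, 1973.

\bibitem{Hammond79}
P.~J. Hammond. Straightforward individual incentive compatibility in large economies.
{\em Review of Economic Studies}, 46:263--282, 1979.

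\bibitem{NPS24}
R.~Neogi, K.~Pashkovich, and C.~Swamy. Budget-feasible mechanism design: Simpler, better
mechanisms and general payment constraints. In {\em Proc.\ ITCS}, pages 84:1--84:22, 2024.

\bibitem{NPS25}
R.~Neogi, K.~Pashkovich, and C.~Swamy. Multidimensional budget-feasible mechanism design.
arXiv:2508.09367, 2025.

\bibitem{Singer10}
Y.~Singer. Budget feasible mechanisms. In {\em Proc.\ FOCS}, 2010. arXiv:1002.2334.

\bibitem{Vickrey61}
W.~Vickrey. Counterspeculation, auctions, and competitive sealed tenders. {\em Journal of
Finance}, 16:8--37, 1961.

\end{thebibliography}
\end{document}
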